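\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the classification of ${\rm SO}(n)$ covariant\\ local tensor valuations on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Pn}{{\mathcal P}^n}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\rm d}}
\newcommand{\Nor}{{\rm Nor}\,}
\newcommand{\SO}{{\rm SO}(n)}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Local Minkowski tensors assign tensor-valued measures to convex bodies. Hug and Schneider found a basis for the space of all such assignments on polytopes that are locally defined and covariant under translations and proper rotations; no continuity is assumed. We give a short, self-contained proof of their theorem. The averages of the measures over small balls belong to a finite-dimensional space of covariant functions, and by Fubini's theorem they converge there to a density. One lemma on invariant polynomials then gives the generators together with their linear independence, and it shows why dimensions two and three are exceptional.
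\end{abstract}

\section{Introduction}\label{sec1}

A function $\varphi$ on convex bodies, with values in an abelian group, is called a valuation if $\varphi(K)+\varphi(K')=\varphi(K\cup K')+\varphi(K\cap K')$ for all $K,K'$ with convex union. By Hadwiger's theorem, the intrinsic volumes span the space of continuous, motion invariant real valuations (see \cite[Chapter 6]{Sch14}). Their tensor-valued analogues, the Minkowski tensors, were studied by McMullen \cite{McM97} and characterized by Alesker \cite{Ale99}.

Both families consist of total values of measures on the space of pairs (point, unit vector). On polytopes, these measures can be characterized by covariance and locality alone. Glasauer \cite[Lemma 1.3]{Gla97} observed this in the scalar case. The tensor case was treated by Schneider \cite{Sch13} and by Hug and Schneider \cite{HS14}, with covariance under the group ${\rm O}(n)$. After Saienko \cite{Sai16} had found smooth examples in dimensions two and three that are only $\SO$ covariant, Hug and Schneider \cite[Theorem 2]{HS17a} obtained the complete classification on polytopes for the group $\SO$. It is the starting point of their classification on general convex bodies in \cite{HS17b}. For recent work on the related problem for curvature measures, where locality has a different meaning, see \cite{SW26}.

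Our aim is a simpler proof of the theorem of \cite{HS17a}, which is Theorem \ref{Thm1} below. The original proof, the only one known to us, first reduces to translation invariant mappings by an induction from \cite{HS14}. It then splits off a Lebesgue measure, refines a classification of covariant measures on spheres from \cite{Sch13}, and goes through six cases for the dimensions of the space and of the face. Linear independence has a separate proof, again with several cases and based on \cite{HS14}. We replace these steps by one averaging argument and one algebraic lemma. No result on valuations is used, and the only tools from measure theory are Fubini's theorem and the fact that a Radon measure is determined by the integrals of continuous functions with compact support.

Several ingredients come from earlier work. As in \cite{Sch13}, \cite{HS14}, \cite{HS17a}, we decompose the normal bundle by faces, pass to lower-dimensional polytopes, and treat invariant tensors as polynomials. The closest forerunner of our averaging is the evaluation of a covariant measure on spherical caps in \cite[Lemma 4]{Sch13} and \cite[Lemma 3]{HS17a}. Combining small balls with Fubini's theorem is familiar from the uniqueness theorem for uniformly distributed measures, due to Christensen \cite{Chr70}. The passage from covariant functions to invariants of a stabilizer is the elementary case of Frobenius reciprocity (compare \cite{ABS11} for its use in valuation theory), and the divisibility argument in Lemma \ref{L1} is classical for reflection groups. What we add is to average over points and normal vectors simultaneously, before any reduction is made. Both covariance assumptions then become conditions on a function, and these can be solved at a single subspace and normal vector.

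Section \ref{sec2} fixes the notation, and Section \ref{sec3} states the classification and a representation theorem that implies it. Section \ref{sec4} contains the algebra and the properties of the examples. The averaging is carried out in Section \ref{sec5}.

\section{Notation}\label{sec2}

Let $n\ge 2$. The space $\R^n$ carries its scalar product $\langle\cdot\,,\cdot\rangle$, its norm $\|\cdot\|$ and a fixed orientation. We write $G(n,k)$ for the set of its $k$-dimensional linear subspaces. For a subspace $L$, let $\pi_L$ be the orthogonal projection to $L$ and $\s_L$ the unit sphere of $L$. The set $\Sigma^n:=\R^n\times\Sn$ has the metric induced from $\R^{2n}$, and $\B(\Sigma^n)$ is the family of its Borel sets. Translations and rotations act on $\Sigma^n$ by $(x,u)+t:=(x+t,u)$ and $\vartheta(x,u):=(\vartheta x,\vartheta u)$. Hausdorff measures are denoted by $\Ha^k$, so that $\Ha^0$ is counting measure.

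Let $\Pn$ be the set of nonempty convex polytopes in $\R^n$. For $P\in\Pn$, let $\F_k(P)$ be the set of $k$-dimensional faces; it contains $P$ if $\dim P=k$. For a face $F$, let $L(F)$ be the linear subspace parallel to ${\rm aff}\,F$, and let $\nu(P,F)\subset\s_{L(F)^\perp}$ be the set of unit vectors in the normal cone of $P$ at $F$. The normal bundle $\Nor P$ consists of the pairs $(x,u)\in P\times\Sn$ for which $u$ is an outer normal of $P$ at $x$. Since the relative interiors of the faces partition $P$, we have the disjoint union
\begin{equation}\label{nor}
\Nor P=\bigcup_{k=0}^{n-1}\ \bigcup_{F\in\F_k(P)}({\rm relint}\,F)\times\nu(P,F).
\end{equation}

By a {\em flat} we mean an affine subspace $E$ of some dimension $k\in\{0,\dots,n-1\}$. With its direction space $L(E)$, we put
$$ N_E:=E\times\s_{L(E)^\perp}.$$
Let $\lambda_E$ be the product of $\Ha^k$ on $E$ and $\Ha^{n-k-1}$ on $\s_{L(E)^\perp}$, regarded as a measure on $\Sigma^n$ concentrated on $N_E$. It is finite on bounded sets and positive on nonempty relatively open subsets of $N_E$. Every bounded subset of $N_E$ is contained in $\Nor P$ for a sufficiently large polytope $P\subset E$.

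The space of symmetric tensors of rank $p$ on $\R^n$ is denoted by $\T^p$. We identify $T\in\T^p$ with the homogeneous polynomial $z\mapsto T(z,\dots,z)$. The symmetric tensor product is then the product of polynomials, and $\vartheta\in{\rm O}(n)$ acts by $(\vartheta T)(z)=T(\vartheta^{-1}z)$. A vector $x$ stands for the linear form $\langle x,\cdot\rangle$. The metric tensor is $Q(z):=\|z\|^2$, and $Q_L(z):=\|\pi_Lz\|^2$ for a subspace $L$.

\section{Formulation of Results}\label{sec3}

For $p\in\N_0$, let $\widetilde T_p(\Pn)$ be the real vector space of the mappings $\Gamma:\Pn\times\B(\Sigma^n)\to\T^p$ that satisfy the following conditions, for all $P,P'\in\Pn$ and $\eta,\eta'\in\B(\Sigma^n)$.

\begin{itemize}
\item[(a)] $\Gamma(P,\cdot)$ is a $\T^p$-valued measure; thus its coordinates are finite signed measures.
\item[(b)] $\Gamma$ is {\em $\SO$ covariant} and {\em translation covariant}: for $\vartheta\in\SO$ and $t\in\R^n$,
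$$ \Gamma(\vartheta P,\vartheta\eta)=\vartheta\Gamma(P,\eta),\qquad
\Gamma(P+t,\eta+t)=\sum_{r=0}^p\Gamma_{p-r}(P,\eta)\frac{t^r}{r!},$$
with tensors $\Gamma_{p-r}(P,\eta)\in\T^{p-r}$ (possibly zero) that do not depend on $t$.
\item[(c)] $\Gamma$ is {\em locally defined}: if $\eta\cap\Nor P=\eta'\cap\Nor P'$, then $\Gamma(P,\eta)=\Gamma(P',\eta')$.
\end{itemize}

All examples arise from one construction. Let
$$ \Omega_k:=\{(x,L,u):x\in\R^n,\ L\in G(n,k),\ u\in\s_{L^\perp}\},\qquad \Omega:=\Omega_0\cup\dots\cup\Omega_{n-1}.$$
A function given on one $\Omega_k$ is always extended to $\Omega$ by zero. If $f:\Omega\to\T^p$ is continuous in $(x,u)$ for each fixed $L$, we set
\begin{equation}\label{Phi}
\Phi[f](P,\eta):=\sum_{k=0}^{n-1}\sum_{F\in\F_k(P)}\int_F\int_{\nu(P,F)}{\bf 1}_\eta(x,u)f(x,L(F),u)\,\Ha^{n-k-1}(\D u)\,\Ha^k(\D x).
\end{equation}
We call the pairs $(n,k)=(2,0),(2,1),(3,1)$ {\em exceptional}. For these, and for $L\in G(n,k)$ and $u\in\s_{L^\perp}$, we define the tensor
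$$ J=J(L,u):=\begin{cases}\overline u&\mbox{if }n=2,\\ v\,(v\times u)&\mbox{if }(n,k)=(3,1).\end{cases}$$
Here $\overline u$ is the image of $u$ under the rotation by $+\pi/2$, and $v$ is a unit vector in $L$, whose sign does not affect $J$. In this notation, the mappings considered in \cite{HS17a} are
\begin{align*}
\phi_k^{r,s,j}&:=C_{n,k}^{r,s}\,\Phi\big[Q_L^jx^ru^s\mbox{ on }\Omega_k\big],\\
\widetilde\phi^{r,s,j}&:=\Phi\big[JQ_L^jx^ru^s\mbox{ on }\Omega_1\big]&&(n=3),\\
\widetilde\phi_k^{r,s}&:=\Phi\big[Jx^ru^s\mbox{ on }\Omega_k\big]&&(n=2).
\end{align*}
The positive constant $C_{n,k}^{r,s}:=(r!s!\omega_{n-k+s})^{-1}$, where $\omega_d:=\Ha^{d-1}(\s^{d-1})$, plays no role below.

\begin{theorem}[Hug and Schneider]\label{Thm1}
Let $p\in\N_0$. With $m,r,s,j$ ranging over $\N_0$, the following mappings together form a basis of $\widetilde T_p(\Pn)$:
\begin{itemize}
\item for every $n\ge2$, the $Q^m\phi_k^{r,s,j}$ with $0\le k\le n-1$ and $2m+2j+r+s=p$, subject to $j=0$ for $k\in\{0,n-1\}$;
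\item for $n=3$ only, the $Q^m\widetilde\phi^{r,s,j}$ with $2m+2j+r+s+2=p$;
\item for $n=2$ only, the $Q^m\widetilde\phi_k^{r,s}$ with $k\in\{0,1\}$ and $2m+r+s+1=p$.
\end{itemize}
\end{theorem}

We derive this from a statement in which no dimension is special. Let $D_p$ be the vector space of all functions $f:\Omega\to\T^p$ that satisfy the pointwise version of (b), namely
\begin{align}
f(\vartheta x,\vartheta L,\vartheta u)&=\vartheta f(x,L,u)\qquad\mbox{for }\vartheta\in\SO,\label{D1}\\
f(x,L,u)&=\sum_{r=0}^pA_r(L,u)\,x^r\qquad\mbox{with some }A_r(L,u)\in\T^{p-r}.\label{D2}
\end{align}
No regularity is required. Proposition \ref{P1} will show that such a function is polynomial in $(x,u)$ for fixed $L$, so that $\Phi[f]$ is defined.

\begin{theorem}\label{Thm2}
The mapping $f\mapsto\Phi[f]$ is an isomorphism of $D_p$ onto $\widetilde T_p(\Pn)$.
\end{theorem}

\section{Auxiliary Results}\label{sec4}

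The following proposition reduces Theorem \ref{Thm1} to Theorem \ref{Thm2}. Indeed, $\Phi$ carries the basis given here to the list in Theorem \ref{Thm1}, up to positive factors.

\begin{proposition}\label{P1}
A basis of $D_p$ is formed by those of the functions
$$ Q^mQ_L^ju^sJ^\delta x^r\quad\mbox{on }\Omega_k\qquad(0\le k\le n-1,\ \ r\in\N_0)$$
that have rank $p$ and satisfy
\begin{equation}\label{ind}
\begin{gathered}
m,j,s\in\N_0,\quad\mbox{with $j=0$ if $k\in\{0,n-1\}$},\\
\delta\in\{0,1\},\quad\mbox{with $\delta=0$ unless $(n,k)$ is exceptional}.
\end{gathered}
\end{equation}
Here $J^0:=1$ in all cases. In particular, $D_p$ has finite dimension.
\end{proposition}

Its proof rests on the following lemma.

\begin{lemma}\label{L1}
Let $0\le k\le n-1$, $L\in G(n,k)$ and $u\in\s_{L^\perp}$, and put $H:=\{\vartheta\in\SO:\vartheta L=L,\ \vartheta u=u\}$. The products $Q^mQ_L^ju^sJ^\delta$ with exponents as in \eqref{ind} form a basis of the space of $H$-invariant polynomials on $\R^n$.
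\end{lemma}

\begin{proof}
Write $\R^n=L\oplus M\oplus\R u$ as an orthogonal sum, and let $\widehat H:={\rm O}(L)\times{\rm O}(M)$, acting trivially on $u$. For every unit vector $e\in L\cup M$, the reflection in $e^\perp$ belongs to $\widehat H$. Such vectors exist since $n\ge2$, so $H=\widehat H\cap\SO$ has index two in $\widehat H$. Call a polynomial $T$ {\em alternating} if $\vartheta T=(\det\vartheta)T$ for all $\vartheta\in\widehat H$. For $\sigma\in\widehat H\setminus H$, the formula $T=\frac12(T+\sigma T)+\frac12(T-\sigma T)$ shows that the space of $H$-invariant polynomials is the direct sum of the spaces of $\widehat H$-invariant and of alternating polynomials.

Let $T$ be $\widehat H$-invariant. Choose unit vectors $e\in L$ and $e'\in M$; if one of the two subspaces is $\{0\}$, omit the terms belonging to it. Then
$$ T(z)=T\big(\|\pi_Lz\|\,e+\|\pi_Mz\|\,e'+\langle u,z\rangle u\big),$$
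and the polynomial $T(\alpha e+\beta e'+\gamma u)$ is even in $\alpha$ and in $\beta$. Hence $Q_L,Q_M,u$ generate the algebra of $\widehat H$-invariant polynomials. The nonzero ones among them are algebraically independent, since they can simultaneously take any prescribed positive values. As $Q=Q_L+Q_M+u^2$, we may use $Q$ as a generator instead of $Q_M$, or instead of $Q_L$ if $M=\{0\}$. Thus the products with $\delta=0$ are a basis of the $\widehat H$-invariant polynomials.

Let $T$ be alternating. Then $T$ vanishes on $e^\perp$ for every unit vector $e\in L\cup M$. If $\dim L\ge2$ or $\dim M\ge2$, these hyperplanes cover $\R^n$, and so $T=0$. The remaining pairs $(n,k)$ are precisely the exceptional ones. There the vectors $e$ are $\pm\overline u$ if $n=2$, and $\pm v$, $\pm v\times u$ if $n=3$. The corresponding reflections generate $\widehat H$ and change the sign of $J$, so $J$ is alternating. Moreover, $J$ is a product of one or two non-proportional linear forms on whose kernels $T$ vanishes. Hence $J$ divides $T$, and $T/J$ is $\widehat H$-invariant. Thus the products with $\delta=1$ are a basis of the alternating polynomials.
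\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The listed functions belong to $D_p$, because $\vartheta Q=Q$, $\vartheta Q_L=Q_{\vartheta L}$ and $\vartheta J(L,u)=J(\vartheta L,\vartheta u)$ for $\vartheta\in\SO$.

Fix $k$. The group $\SO$ is transitive on the pairs $(L,u)$ with $L\in G(n,k)$ and $u\in\s_{L^\perp}$. In fact, each pair has the form $({\rm lin}\{e_1,\dots,e_k\},e_n)$ for an orthonormal basis $(e_1,\dots,e_n)$, whose orientation can be adjusted by changing the sign of $e_1$. Fix one pair $(L,u)$. By \eqref{D1}, the restriction of $f\in D_p$ to $\Omega_k$ is determined by the function $x\mapsto f(x,L,u)=\sum_rA_rx^r$.

The coefficients of such a sum are unique, since $A_rx^r$ is its part of degree $r$ in $x$ and the polynomial ring has no zero divisors. For $\vartheta\in H$, equation \eqref{D1} reads
$$ \sum_rA_r(\vartheta x)^r=\sum_r(\vartheta A_r)(\vartheta x)^r\qquad\mbox{for all }x\in\R^n,$$
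so $\vartheta A_r=A_r$. Therefore $A_r$ is a unique linear combination of the products of degree $p-r$ in Lemma \ref{L1}. This means that exactly one linear combination of the functions listed for $k$ agrees with $f$ at all $(x,L,u)$, $x\in\R^n$, or equivalently on $\Omega_k$.
\end{proof}

Next we verify the easy half of Theorem \ref{Thm2}. For $f\in D_p$ and a flat $E$, let $f_E$ be the continuous function on $N_E$ given by $f_E(x,u):=f(x,L(E),u)$. The functions $f_E$ determine $f$, since $(x,u)\in N_{x+L}$ for every $(x,L,u)\in\Omega$.

\begin{lemma}\label{L2}
$\Phi$ is an injective linear mapping of $D_p$ into $\widetilde T_p(\Pn)$.
\end{lemma}

\begin{proof}
Property (a) is clear from \eqref{Phi}. Property (b) follows by a change of variables, using \eqref{D1} for rotations and expanding $(x+t)^r$ in the basis functions for translations.

For (c), let $E,E'$ be flats. Then $N_E\cap N_{E'}=(E\cap E')\times\s_{L(E)^\perp\cap L(E')^\perp}$. This set has positive $\lambda_E$-measure only if $E\subset E'$ and $L(E)^\perp\subset L(E')^\perp$, that is, only if $E=E'$. The piece of \eqref{nor} belonging to a face $F$ lies in $N_{{\rm aff}F}$, so it is a null set for every $\lambda_E$ with $E\ne{\rm aff}\,F$. Since relative boundaries of faces do not contribute to \eqref{Phi}, we obtain
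\begin{equation}\label{sum}
\Phi[f](P,\eta)=\sum_E\int_{\eta\cap\Nor P}f_E\,\D\lambda_E,
\end{equation}
where $E$ runs over all flats and only finitely many terms are nonzero. The right side depends only on $\eta\cap\Nor P$, which is (c).

Finally, let $\eta\subset N_E$ be a bounded Borel set and choose $P$ with $\eta\subset\Nor P$. Then \eqref{sum} reduces to $\int_\eta f_E\,\D\lambda_E$. If $\Phi[f]=0$, all these integrals vanish, and so $f_E=0$ for every $E$, by continuity.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{sec5}

It remains to show that $\Phi$ is surjective. Let $\Gamma\in\widetilde T_p(\Pn)$. If a Borel set $\eta$ is contained in $\Nor P$ for some polytope $P$, we write
$$ \mu(\eta):=\Gamma(P,\eta).$$
By (c), this does not depend on the choice of $P$. In particular, $\mu$ is defined on the bounded Borel subsets of each $N_E$, and by (a) it is a $\T^p$-valued measure on each compact subset of $N_E$.

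\vspace{2mm}

\noindent{\bf Step 1:} {\em The ball averages of $\mu$ belong to $D_p$.} For $0<\eps\le1$ and $(x,L,u)\in\Omega_k$, let
$$ B_\eps(x,L,u):=\{\zeta\in N_{x+L}:\|\zeta-(x,u)\|<\eps\}.$$
These balls satisfy
\begin{equation}\label{ball}
B_\eps(\vartheta x+t,\vartheta L,\vartheta u)=\vartheta B_\eps(x,L,u)+t\qquad(\vartheta\in\SO,\ t\in\R^n).
\end{equation}
Proper motions are transitive on $\Omega_k$, so the number $c_{k,\eps}:=\lambda_{x+L}(B_\eps(x,L,u))\in(0,\infty)$ depends only on $k$ and $\eps$. Define $f^\eps:\Omega\to\T^p$ by
$$ f^\eps(x,L,u):=\frac{\mu(B_\eps(x,L,u))}{c_{k,\eps}}\qquad\mbox{for }(x,L,u)\in\Omega_k.$$
By \eqref{ball} and the $\SO$ covariance of $\Gamma$, this function satisfies \eqref{D1}. If $P$ is a polytope with $B:=B_\eps(0,L,u)\subset\Nor P$, then \eqref{ball} and translation covariance give
$$ c_{k,\eps}\,f^\eps(x,L,u)=\Gamma(P+x,B+x)=\sum_{r=0}^p\Gamma_{p-r}(P,B)\frac{x^r}{r!},$$
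which is \eqref{D2}. Hence $f^\eps\in D_p$. In particular, each $f^\eps_E$ is continuous.

\vspace{2mm}

\noindent{\bf Step 2:} {\em The averages approximate $\mu$.} Let $E$ be a $k$-dimensional flat and $h:N_E\to\R$ a continuous function with compact support. Let $K$ be the compact set of points of $N_E$ within distance $1$ of this support. Fubini's theorem, applied to each coordinate, yields
$$ \int_{N_E}h\,f^\eps_E\,\D\lambda_E
=\int_K\left(\frac1{c_{k,\eps}}\int_{N_E}{\bf 1}\{\|\xi-\zeta\|<\eps\}\,h(\xi)\,\lambda_E(\D\xi)\right)\mu(\D\zeta).$$
The term in parentheses is the mean value of $h$ over the ball of radius $\eps$ about $\zeta$. As $h$ is uniformly continuous, it tends to $h(\zeta)$ uniformly in $\zeta$. Since $\mu$ has finite variation on $K$, it follows that
\begin{equation}\label{lim}
\lim_{\eps\to0}\int_{N_E}h\,f^\eps_E\,\D\lambda_E=\int_{N_E}h\,\D\mu.
\end{equation}

\vspace{2mm}

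\noindent{\bf Step 3:} {\em Passage to the limit.} Consider the linear functionals on $D_p$ given by the coordinates of $g\mapsto\int h\,g_E\,\D\lambda_E$, for all $E$ and $h$ as above. Only $g=0$ is annihilated by all of them, because the functions $g_E$ are continuous. As $\dim D_p<\infty$, they span the dual space of $D_p$. By \eqref{lim}, every linear functional of $f^\eps$ therefore has a limit as $\eps\to0$, and so $f^\eps$ converges to some $f\in D_p$. Now \eqref{lim} says that $\int h\,f_E\,\D\lambda_E=\int h\,\D\mu$ for all $E$ and $h$. Consequently,
$$ \mu(\eta)=\int_\eta f_E\,\D\lambda_E$$
for every flat $E$ and every bounded Borel set $\eta\subset N_E$.

Let $P\in\Pn$ and $\eta\in\B(\Sigma^n)$. For a face $F$ of dimension at most $n-1$, the set $\eta_F:=\eta\cap(({\rm relint}\,F)\times\nu(P,F))$ is a bounded Borel subset of $N_{{\rm aff}F}$. From (c), (a) and \eqref{nor} we get
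$$ \Gamma(P,\eta)=\Gamma(P,\eta\cap\Nor P)=\sum_F\mu(\eta_F)
=\sum_F\int_{\eta_F}f_{{\rm aff}F}\,\D\lambda_{{\rm aff}F}=\Phi[f](P,\eta).$$
Thus $\Gamma=\Phi[f]$. Theorem \ref{Thm2} is proved, and with it Theorem \ref{Thm1}.\qed

\vspace{3mm}

\noindent{\bf Remark 1.} In \cite{HS14}, condition (c) is required only for $\eta=\eta'$. In the presence of (a) and (b) this is equivalent to (c), since $\Gamma(P,\cdot)$ is then still concentrated on $\Nor P$. The latter fact, which is \cite[Lemma 3.3]{HS14}, also has a short proof. Let $\eta$ be a bounded Borel set disjoint from $\Nor P$. For large $\|t\|$, the set $\eta+t$ meets neither $\Nor P$ nor $\Nor(P+t)$, hence $\Gamma(P+t,\eta+t)=\Gamma(P,\eta+t)$. The right side tends to $0$ as $\|t\|\to\infty$, because $\Gamma(P,\cdot)$ has finite variation. The left side is a polynomial in $t$, so it vanishes identically, and $t=0$ gives $\Gamma(P,\eta)=0$.

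\vspace{2mm}

\noindent{\bf Remark 2.} For $\vartheta\in{\rm O}(n)$ we have $J(\vartheta L,\vartheta u)=(\det\vartheta)\,\vartheta J(L,u)$. A basis element with the factor $J^\delta$ therefore satisfies $\Gamma(\vartheta P,\vartheta\eta)=(\det\vartheta)^\delta\,\vartheta\Gamma(P,\eta)$. It follows that the first family in Theorem \ref{Thm1} is a basis of the ${\rm O}(n)$ covariant mappings. Thus the classification in \cite{Sch13} and \cite[Theorem 2.2]{HS14} is obtained as a corollary.

\end{document}
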